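\documentclass[a4paper,12pt]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite,hyperref}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\vv}{\varphi}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ip}[thm]{Inverse Problem}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf A short proof of uniform stability for the inverse Sturm--Liouville\\[0.1cm] problem with polynomials in a boundary condition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} Bondarenko and Chitorkin established uniform boundedness and uniform stability for the non-self-adjoint inverse Sturm--Liouville problem with a potential in $W_2^{-1}$ and with polynomials in a boundary condition. We give a short self-contained proof of both theorems, including existence and uniqueness of the solution, under the original hypotheses. An operator factorization turns these hypotheses into a bound for the inverse of the Gelfand--Levitan operator. This bound controls the potential, and the polynomials are then read off from a single Cauchy problem.

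\vspace{0.5cm}

\section{Introduction} \label{sec:intro}

Let $L = L(\sigma, r_1, r_2)$ be the boundary value problem
\begin{gather} \label{eqv}
-y'' + q(x) y = \la y, \quad x \in (0, \pi), \\ \label{bc}
y^{[1]}(0) = 0, \quad r_1(\la) y^{[1]}(\pi) + r_2(\la) y(\pi) = 0.
\end{gather}
Here $q = \sigma'$ for a complex-valued $\sigma \in L_2(0,\pi)$, the quasi-derivative is $y^{[1]} = y' - \sigma y$, and $r_1$, $r_2$ are polynomials. Bondarenko and Chitorkin \cite{BC25} described sets of spectral data on which $(\sigma, r_1, r_2)$ is a bounded Lipschitz function of the data. Our purpose is to prove this result in a simpler way.

For boundary conditions independent of $\la$ and real singular potentials, uniform stability is due to Savchuk and Shkalikov \cite{SS10} and to Hryniv \cite{Hryn11}. The latter used the Gelfand--Levitan equation in the form developed by Hryniv and Mykytyuk \cite{HM03}. Non-self-adjoint problems with polynomial boundary conditions have been treated by the method of spectral mappings. Freiling and Yurko \cite{FrYu} considered regular potentials, and Chitorkin and Bondarenko \cite{amp, LocSolv} considered singular ones. That method leads to a linear ``main equation'' with an operator $E + \tilde H(x)$ in the space $m$ of bounded sequences. Bondarenko \cite{Bond25} showed that a bound for $(E + \tilde H(x))^{-1}$ yields uniform stability, and has recently carried this approach over to higher-order operators \cite{Bond26}.

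The only earlier proof that we know of the theorems below is the one in \cite{BC25}. It expresses $\sigma$, $r_1$, and $r_2$ by series involving the solution of the main equation. It then obtains $l_2$- and $l_1$-estimates related to that solution and splits the series into parts that are estimated separately. This is done once for boundedness and again for stability. For several of the estimates, and for existence and uniqueness, it relies on the arguments of \cite{amp, LocSolv, Bond25}.

We never solve the main equation in $m$, and we use no series for the coefficients apart from the Gelfand--Levitan kernel. Two observations make this possible.
\begin{enumerate}
\item The operator $\tilde H(x)$ is a product $A_x B_x$, and the reversed product $B_x A_x$ is the Gelfand--Levitan integral operator. Hence the hypothesis of \cite{BC25} passes to $L_2(0,\pi)$ by an algebraic identity.
\item The numbers $r_1(\la)$ and $-r_2(\la)$ are the Cauchy data at $x = \pi$ of a solution of \eqref{eqv} whose Cauchy data at $x = 0$ are explicit in terms of the spectral data. Hence the stability of both polynomials follows from Gronwall's inequality.
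\end{enumerate}
The resulting Lipschitz estimate also gives boundedness, and it reduces existence to a computation with finite matrices.

The other ideas are known. Formula \eqref{recsi} for $\sigma$ and its estimate follow \cite{HM03, Hryn11}. Approximation by finite data appears in \cite{HM03, amp, LocSolv}, and evaluation of the polynomials at negative $\la$ is taken from \cite{BC25}. Further sources are indicated where they are used. All the steps are proved here from textbook analysis, and no result of inverse spectral theory is assumed.

Section~\ref{sec:main} states the theorems, and Section~\ref{sec:maineq} contains the factorization. In Section~\ref{sec:stab}, we define $\sigma$, $r_1$, $r_2$ by explicit formulas and estimate them. Section~\ref{sec:solv} shows that they form the unique solution of the inverse problem and completes the proofs. Section~\ref{sec:ex} gives an example.

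\section{Main results} \label{sec:main}

This section recalls the setting and the theorems of \cite{BC25}. An integer $p \ge 0$ is fixed throughout, and all constants may depend on it. Let $R_p$ be the set of pairs
$$
r_1(\la) = \sum_{j=0}^p c_j \la^j, \quad r_2(\la) = \sum_{j=0}^p d_j \la^j, \qquad c_j, d_j \in \mathbb C, \quad c_p = 1.
$$
Common zeros are allowed. Equation \eqref{eqv} is understood as the system
\begin{equation} \label{sys}
Y' = Q Y, \qquad Y = \begin{pmatrix} y \\ y^{[1]} \end{pmatrix}, \quad
Q = \begin{pmatrix} \sigma & 1 \\ -\sigma^2 - \la & -\sigma \end{pmatrix},
\end{equation}
with absolutely continuous $Y$. Let $\vv(x,\la)$ and $s(x,\la)$ be the solutions with $Y(0) = (1,0)^T$ and $Y(0) = (0,1)^T$, respectively. They and their quasi-derivatives are entire in $\la$, and $\vv s^{[1]} - \vv^{[1]} s = 1$ because $\operatorname{tr} Q = 0$. The eigenvalues of $L$ are the zeros of
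$$
\Delta(\la) = r_1(\la) \vv^{[1]}(\pi,\la) + r_2(\la) \vv(\pi,\la).
$$
If $\Delta(\la) \ne 0$, there is exactly one solution $\Phi(x,\la)$ that satisfies $\Phi^{[1]}(0,\la) = 1$ and the second condition in \eqref{bc}. It is the Weyl solution, and $\Phi(0,\la)$ is the Weyl function.

For a collection of complex numbers $S = \{\la_n, \al_n\}_{n \ge 1}$, put $\rho_n = \sqrt{\la_n}$ with $\arg \rho_n \in [-\frac{\pi}{2}, \frac{\pi}{2})$. The model collection $\tilde S$, which corresponds to $L(0, \la^p, 0)$, is given by
$$
\tilde\rho_n = \max\{n - p - 1, 0\}, \qquad
\tilde\al_1 = \frac{1}{\pi}, \quad \tilde\al_n = 0 \ \ (2 \le n \le p+1), \quad \tilde\al_n = \frac{2}{\pi} \ \ (n > p+1).
$$
Objects built from $S^{(1)}$ and $S^{(2)}$ carry the same superscripts. Put
$$
\delta_n = |\rho_n^{(1)} - \rho_n^{(2)}| + |\al_n^{(1)} - \al_n^{(2)}|, \qquad
Z = Z(S^{(1)}, S^{(2)}) = \Big( \sum_{n=1}^\infty \delta_n^2 \Big)^{1/2},
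$$
and, for $\Omega > 0$, let $\mathcal B_\Omega = \{ S \colon Z(S, \tilde S) \le \Omega \}$.

A collection $S \in \mathcal B_\Omega$ is the \emph{spectral data} of $L$ if $\{\la_n\}$ lists the zeros of $\Delta$ with multiplicities and the Weyl function of $L$ equals
\begin{equation} \label{defM}
M(\la) = \sum_{n=1}^\infty \frac{\al_n}{\la - \la_n}.
\end{equation}
As in \cite{BC25}, repeated $\la_n$ and zero $\al_n$ are admitted. They correspond to common zeros of $r_1$ and $r_2$.

\begin{ip} \label{ip}
Recover $\sigma \in L_2(0,\pi)$ and $(r_1, r_2) \in R_p$ from the spectral data $S$.
\end{ip}

To describe the operator of the main equation, introduce the divided difference
\begin{equation} \label{defe}
\omega(t,z,w) = \frac{\cos zt - \cos wt}{z - w} = -t \int_0^1 \sin\big( (w + \theta(z - w)) t \big) \, d\theta,
\end{equation}
where the integral also covers $z = w$. Put $\hat\rho_n = \rho_n - \tilde\rho_n$ and
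\begin{align*}
\tilde\psi_{n0}(t) &= \omega(t, \rho_n, \tilde\rho_n), & \chi_{n0}(t) &= \al_n \hat\rho_n \cos\rho_n t, \\
\tilde\psi_{n1}(t) &= \cos\tilde\rho_n t, & \chi_{n1}(t) &= \al_n \cos\rho_n t - \tilde\al_n \cos\tilde\rho_n t.
\end{align*}
Let $m$ be the space of bounded sequences $(b_{ni})_{n \ge 1,\, i = 0,1}$ with the supremum norm. The operator $\tilde H(x)$ acts in $m$ by the matrix
\begin{equation} \label{defH}
\tilde H_{ni,kj}(x) = \int_0^x \tilde\psi_{ni}(t) \chi_{kj}(t) \, dt.
\end{equation}
This is the operator of \cite[Section~3]{BC25}. Indeed, its blocks are defined there as
$$
T_n \tilde Q_{nk}(x) T_k^{-1} = \int_0^x
\begin{pmatrix} \hat\rho_n^{-1} & -\hat\rho_n^{-1} \\ 0 & 1 \end{pmatrix}
\begin{pmatrix} \cos\rho_n t \\ \cos\tilde\rho_n t \end{pmatrix}
\big( \al_k \cos\rho_k t, \ -\tilde\al_k \cos\tilde\rho_k t \big)
\begin{pmatrix} \hat\rho_k & 1 \\ 0 & 1 \end{pmatrix} dt,
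$$
with a derivative in place of the difference quotient when $\hat\rho_n = 0$. Multiplying out gives \eqref{defH}.

We write $E$ for the identity operator in any space. For $K > 0$, let $\mathcal B_{\Omega,K}$ consist of those $S \in \mathcal B_\Omega$ for which $E + \tilde H(x)$ is invertible and
$$
\| (E + \tilde H(x))^{-1} \|_{m \to m} \le K, \qquad x \in [0,\pi].
$$

\begin{thm}[{\cite[Theorem~2.2]{BC25}}] \label{thm:bound}
Every $S \in \mathcal B_{\Omega,K}$ is the spectral data of exactly one problem $L(\sigma, r_1, r_2)$ with $\sigma \in L_2(0,\pi)$ and $(r_1, r_2) \in R_p$. The quantities $\|\sigma\|_{L_2(0,\pi)}$, $|c_j|$, and $|d_j|$, $0 \le j \le p$, do not exceed a constant $C(\Omega,K)$.
\end{thm}

\begin{thm}[{\cite[Theorem~2.3]{BC25}}] \label{thm:stab}
For all $S^{(1)}, S^{(2)} \in \mathcal B_{\Omega,K}$, the solutions of Inverse Problem~\ref{ip} obey
$$
\|\sigma^{(1)} - \sigma^{(2)}\|_{L_2(0,\pi)} + \sum_{j=0}^{p-1} |c_j^{(1)} - c_j^{(2)}| + \sum_{j=0}^{p} |d_j^{(1)} - d_j^{(2)}| \le C(\Omega,K) Z.
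$$
\end{thm}

\section{Factorization of the main operator} \label{sec:maineq}

In this section, we replace the condition on $\tilde H(x)$ by a condition on an integral operator in $L_2(0,\pi)$. The constants $C$ here depend only on $\Omega$ and $p$. We start with a classical power series argument for nonharmonic Fourier series (cf.\ \cite{DE42}).

\begin{lem} \label{lem:series}
Let $|z_n - \tilde\rho_n| \le \Omega$ and $|w_n - \tilde\rho_n| \le \Omega$ for all $n$, and let $b \in l_2$. Then the series $\sum b_n \cos z_n t$ and $\sum b_n \omega(t, z_n, w_n)$ converge in $L_2(-2\pi, 2\pi)$, and their norms are at most $C \|b\|_{l_2}$.
\end{lem}

\begin{proof}
It suffices to estimate finite sums. The numbers $\tilde\rho_n$ are integers, and each value occurs at most $p+1$ times. Expanding $e^{\pm i (z_n - \tilde\rho_n) t}$ in powers of $t$ and using Parseval's equality, we obtain
$$
\Big\| \sum_n b_n e^{\pm i z_n t} \Big\|
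\le \sum_{j=0}^\infty \frac{(2\pi)^j}{j!} \Big\| \sum_n b_n (z_n - \tilde\rho_n)^j e^{\pm i \tilde\rho_n t} \Big\|
\le \sqrt{4\pi(p+1)} \, e^{2\pi\Omega} \|b\|_{l_2}.
$$
The same bound follows for cosines and sines. For the second series, apply the bound for sines to the points $w_n + \theta(z_n - w_n)$ and integrate over $\theta$ as in \eqref{defe}.
\end{proof}

For $S \in \mathcal B_\Omega$, define the Gelfand--Levitan kernel $F$ by
$$
f(t) = \sum_{n=1}^\infty \big( \al_n \cos\rho_n t - \tilde\al_n \cos\tilde\rho_n t \big), \qquad
F(x,t) = \frac{f(x+t) + f(x-t)}{2}.
$$
For $x \in [0,\pi]$, let $\mathbf 1_x$ be the indicator of $(0,x)$. Define a function $g_x$ and an operator $F_x$ in $L_2(0,\pi)$ by
$$
g_x(t) = \mathbf 1_x(t) F(x,t), \qquad (F_x y)(t) = \mathbf 1_x(t) \int_0^x F(t,\xi) y(\xi) \, d\xi.
$$

\begin{lem} \label{lem:F}
The series for $f$ converges in $L_2(-2\pi,2\pi)$, and $g_x$, $F_x$ are norm continuous in $x$. For $S^{(1)}, S^{(2)} \in \mathcal B_\Omega$ and $x \in [0,\pi]$,
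$$
\|f^{(1)} - f^{(2)}\| + \|g_x^{(1)} - g_x^{(2)}\| + \|F_x^{(1)} - F_x^{(2)}\| \le CZ.
$$
In particular, $\|g_x\| \le C$ on $\mathcal B_\Omega$.
\end{lem}

\begin{proof}
We have $|\al_n^{(1)}| \le 1 + \Omega$ and
\begin{equation} \label{split}
\al_n^{(1)} \cos\rho_n^{(1)} t - \al_n^{(2)} \cos\rho_n^{(2)} t
= (\al_n^{(1)} - \al_n^{(2)}) \cos\rho_n^{(2)} t + \al_n^{(1)} (\rho_n^{(1)} - \rho_n^{(2)}) \, \omega(t, \rho_n^{(1)}, \rho_n^{(2)}).
\end{equation}
So Lemma~\ref{lem:series} gives the convergence (take $S^{(2)} = \tilde S$) and the estimate for $f$. Both $g_x$ and $F_x$ are linear in $f$, and $\|F(x,\cdot)\|_{L_2(0,\pi)} \le \|f\|$. Hence $\|g_x\| \le \|f\|$, and the Hilbert--Schmidt norm of $F_x$ is at most $\sqrt\pi \|f\|$. This proves the remaining estimates. Continuity in $x$ follows from the continuity of translations in $L_2$ and dominated convergence.
\end{proof}

Let $S^N$ be the collection that agrees with $S$ for $n \le N$ and with $\tilde S$ for $n > N$. Then $S^N \in \mathcal B_\Omega$ and $Z(S^N, S) \to 0$. By Lemma~\ref{lem:F}, the corresponding operators satisfy
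\begin{equation} \label{limF}
\sup_{x \in [0,\pi]} \|F_x^N - F_x\| \to 0, \qquad N \to \infty.
\end{equation}

Recall a standard algebraic fact (see, e.g., \cite{Deift}). Let $A$ and $B$ be bounded operators acting in opposite directions between two Banach spaces. If $E + AB$ is invertible, then so is $E + BA$, and
\begin{equation} \label{AB}
(E + BA)^{-1} = E - B (E + AB)^{-1} A,
\end{equation}
as one checks by multiplication. Denote by $\mathcal G_{\Omega,K}$ the set of $S \in \mathcal B_\Omega$ such that $E + F_x$ is invertible and $\|(E + F_x)^{-1}\| \le K$ for all $x \in [0,\pi]$.

\begin{lem} \label{lem:factor}
$\mathcal B_{\Omega,K} \subset \mathcal G_{\Omega, 1 + CK}$.
\end{lem}

\begin{proof}
Define $A_x \colon L_2(0,\pi) \to m$ and $B_x \colon m \to L_2(0,\pi)$ by
$$
(A_x y)_{ni} = \int_0^x \tilde\psi_{ni}(t) y(t) \, dt, \qquad
B_x b = \mathbf 1_x \sum_{k=1}^\infty (b_{k0} \chi_{k0} + b_{k1} \chi_{k1}).
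$$
Since $|\tilde\psi_{ni}| \le \pi e^{\pi\Omega}$ on $[0,\pi]$, we have $\|A_x\| \le C$. Lemma~\ref{lem:series}, combined with \eqref{split} for the pair $S$, $\tilde S$, gives $\|B_x\| \le C$. By \eqref{defH}, $A_x B_x = \tilde H(x)$. On the other hand,
$$
\chi_{k0}(t) \tilde\psi_{k0}(\xi) + \chi_{k1}(t) \tilde\psi_{k1}(\xi)
= \al_k \cos\rho_k t \cos\rho_k \xi - \tilde\al_k \cos\tilde\rho_k t \cos\tilde\rho_k \xi.
$$
Thus the $N$-th partial sum of $B_x A_x y$ is $F_x^N y$, and $B_x A_x = F_x$ by \eqref{limF}. It remains to apply \eqref{AB}.
\end{proof}

From now on we work in $\mathcal G_{\Omega,K}$ with an arbitrary $K \ge 1$. This set contains $\tilde S$, for which $f = 0$.

\section{Uniform stability} \label{sec:stab}

In this section, we assign a triple $(\sigma, r_1, r_2)$ to every $S \in \mathcal G_{\Omega,K}$ and prove that it depends on $S$ in a Lipschitz way. The constants $C$ depend only on $\Omega$, $K$, and $p$. Put
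\begin{equation} \label{recsi}
\sigma(x) = -f(2x) + 2 \big\langle (E + F_x)^{-1} g_x, \, g_x \big\rangle, \qquad \text{where} \quad \langle y, z \rangle = \int_0^\pi y(t) z(t) \, dt.
\end{equation}

\begin{lem} \label{lem:sigma}
We have $\sigma \in L_2(0,\pi)$, and $\|\sigma^{(1)} - \sigma^{(2)}\|_{L_2(0,\pi)} \le CZ$ for $S^{(1)}, S^{(2)} \in \mathcal G_{\Omega,K}$. In particular, $\|\sigma\|_{L_2(0,\pi)} \le C$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:F} takes care of the term $f(2x)$. By the same lemma and the identity
$$
(E + F_x^{(1)})^{-1} - (E + F_x^{(2)})^{-1} = (E + F_x^{(1)})^{-1} (F_x^{(2)} - F_x^{(1)}) (E + F_x^{(2)})^{-1},
$$
each of the three factors in the second term of \eqref{recsi} changes by at most $CZ$ when $S^{(1)}$ is replaced by $S^{(2)}$. These factors are bounded by $C$ and continuous in $x$. Hence the second term is continuous and changes by at most $CZ$, uniformly in $x$. For the last assertion, take $S^{(2)} = \tilde S$.
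\end{proof}

Next, put
$$
P(\la) = \pi \prod_{n=1}^{p+1} (\la - \la_n) \prod_{n=p+2}^\infty \frac{\la_n - \la}{\tilde\la_n}.
$$
Since $|\la_n - \tilde\la_n| \le Cn|\hat\rho_n|$, we have $\sum_{n > p+1} |\la_n / \tilde\la_n - 1| < \infty$. Therefore $P$ is entire and is a nonzero constant multiple of the canonical product of genus zero with the zeros $\la_n$. For the model data, with $\la = \rho^2$, the classical expansions of the sine and the cotangent give
$$
\tilde P(\la) = \la^p \rho \sin\rho\pi, \qquad \tilde M(\la) = \frac{\cos\rho\pi}{\rho \sin\rho\pi}.
$$

Take the solutions $s$ and $\vv$ for the function \eqref{recsi}, take $M$ from \eqref{defM}, and define
\begin{equation} \label{recr}
\Phi = s + M \vv, \qquad r_1(\la) = P(\la) \Phi(\pi,\la), \qquad r_2(\la) = -P(\la) \Phi^{[1]}(\pi,\la).
\end{equation}
The poles of $M$ are simple and lie among the zeros of $P$. Hence $PM$ is entire, and so are $r_1$ and $r_2$. We will see in Section~\ref{sec:solv} that they are polynomials. For $\tilde S$, formulas \eqref{recsi} and \eqref{recr} give the triple $(0, \la^p, 0)$.

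\begin{lem} \label{lem:r}
Let $J = [-9\Omega^2, -4\Omega^2]$. For $S^{(1)}, S^{(2)} \in \mathcal G_{\Omega,K}$,
$$
|r_i^{(1)}(\la) - r_i^{(2)}(\la)| \le CZ, \qquad \la \in J, \quad i = 1,2.
$$
\end{lem}

\begin{proof}
Write $\la = -k^2$ with $2\Omega \le k \le 3\Omega$. For $S \in \mathcal B_\Omega$, we have $|\hat\rho_n| \le \Omega \le \frac12 |\tilde\rho_n \pm ik|$, and so
$$
|\la - \la_n| = |\rho_n + ik| \, |\rho_n - ik| \ge \tfrac14 (\tilde\rho_n^2 + k^2) \ge n^2 / C.
$$
Also $|\la_n^{(1)} - \la_n^{(2)}| \le Cn\delta_n$. Termwise estimates in \eqref{defM} now give $|M(\la)| \le C$ and $|M^{(1)}(\la) - M^{(2)}(\la)| \le CZ$. Since $Z \le 2\Omega$, we also have
$$
\bigg| \frac{P^{(1)}(\la)}{P^{(2)}(\la)} - 1 \bigg|
= \bigg| \prod_{n=1}^\infty \Big( 1 + \frac{\la_n^{(2)} - \la_n^{(1)}}{\la - \la_n^{(2)}} \Big) - 1 \bigg|
\le \exp\Big( C \sum_{n=1}^\infty \frac{\delta_n}{n} \Big) - 1 \le CZ.
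$$
The choice $S^{(2)} = \tilde S$ shows that $|P(\la)| \le C$ on $\mathcal B_\Omega$. Consequently, $|P^{(1)}(\la) - P^{(2)}(\la)| \le CZ$ in general.

The vector $Y = P \cdot (\Phi, \Phi^{[1]})^T$ solves \eqref{sys}, and
$$
Y(0) = (PM, P)^T, \qquad Y(\pi) = (r_1, -r_2)^T.
$$
We have just shown that $|Y(0)| \le C$ and $|Y^{(1)}(0) - Y^{(2)}(0)| \le CZ$. By Lemma~\ref{lem:sigma}, $\|Q\|_{L_1} \le C$ and $\|Q^{(1)} - Q^{(2)}\|_{L_1} \le CZ$. Gronwall's inequality first gives $|Y(x)| \le C$. Applied to
$$
(Y^{(1)} - Y^{(2)})' = Q^{(1)} (Y^{(1)} - Y^{(2)}) + (Q^{(1)} - Q^{(2)}) Y^{(2)},
$$
it then gives $|Y^{(1)}(\pi) - Y^{(2)}(\pi)| \le CZ$.
\end{proof}

\section{Solvability and uniqueness} \label{sec:solv}

In this section, we show that the triple \eqref{recsi}, \eqref{recr} is the only solution of Inverse Problem~\ref{ip}. We begin with finite perturbations of $\tilde S$. The computation is a form of the double commutation method (see \cite{GT96}), written with a matrix identity in the manner of \cite{Sakh94}. It produces the finite case of the expansion of $\Phi$ used in \cite{amp, LocSolv}.

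\begin{lem} \label{lem:finite}
If $S \in \mathcal G_{\Omega,K}$ agrees with $\tilde S$ for $n > N$, then $(r_1, r_2) \in R_p$.
\end{lem}

\begin{proof}
List the pairs $(\la_n, \al_n)$ and $(\tilde\la_n, -\tilde\al_n)$, $n \le N$, as $(\mu_j, a_j)$, $1 \le j \le l$, and put $u_j(x) = \cos(\sqrt{\mu_j}\, x)$. Then
\begin{equation} \label{fin}
f = \sum_{j=1}^l a_j u_j, \qquad F(x,t) = \sum_{j=1}^l a_j u_j(x) u_j(t), \qquad M(\la) = \tilde M(\la) + \sum_{j=1}^l \frac{a_j}{\la - \mu_j}.
\end{equation}
The $\mu_j$ need not be distinct, and the $a_j$ may vanish.

\smallskip

\textit{Step 1. The function $\sigma$.} Put $D_{ij}(x) = \int_0^x u_i u_j \, dt$ and consider the system
\begin{equation} \label{sysv}
v_i(x) + \sum_{j=1}^l D_{ij}(x) a_j v_j(x) = u_i(x), \qquad 1 \le i \le l.
\end{equation}
Define $Ay = \big( \int_0^x u_i y \, dt \big)_{i=1}^l$ for $y \in L_2(0,\pi)$ and $Bb = \mathbf 1_x \sum_j a_j b_j u_j$ for $b \in \mathbb C^l$. Then $BA = F_x$ and $AB = (D_{ij} a_j)$. By \eqref{AB} with $A$ and $B$ interchanged, the matrix of \eqref{sysv} is invertible for every $x$. So the $v_j$ are well defined and smooth on $[0,\pi]$.

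Applying $B$ to \eqref{sysv}, we find $(E + F_x)^{-1} g_x = \mathbf 1_x \sum_j a_j v_j(x) u_j$. Therefore
$$
\big\langle (E + F_x)^{-1} g_x, g_x \big\rangle = \sum_{i,j=1}^l a_i u_i D_{ij} a_j v_j = \sum_{i=1}^l a_i u_i (u_i - v_i) = \frac{f(2x) + f(0)}{2} + h(x),
$$
where $h = -\sum_i a_i u_i v_i$. As $v_i(0) = 1$, we have $h(0) = -f(0)$, and \eqref{recsi} becomes
\begin{equation} \label{sih}
\sigma(x) = 2h(x) - h(0).
\end{equation}

\textit{Step 2. The function $\Phi$.} Fix $\la = \rho^2$ different from all $\la_n$ and $\tilde\la_n$. Add the index $0$ by setting $\mu_0 = \la$, $a_0 = 0$, and
$$
u_0(x) = \frac{\cos\rho(\pi - x)}{\rho \sin\rho\pi}, \qquad D_{00}(x) = \int_0^x u_0^2 \, dt, \qquad
D_{0j} = D_{j0} = \frac{u_0 u_j' - u_0' u_j}{\la - \mu_j} \quad (j \ge 1).
$$
Define $v_0$ by \eqref{sysv} with $i = 0$. With indices from $0$ to $l$, form the columns $u = (u_j)$, $v = (v_j)$ and the matrices $D = (D_{ij})$, $\Gamma = \operatorname{diag}(a_j)$, $\Lambda = \operatorname{diag}(\mu_j)$, $W = E + D\Gamma$. Since $(u_i u_j' - u_i' u_j)' = (\mu_i - \mu_j) u_i u_j$, and $u_j'(0) = 0$ for $j \ge 1$, we have
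\begin{equation} \label{comm}
D' = u u^T, \qquad \Lambda D - D \Lambda = u (u')^T - u' u^T.
\end{equation}
Moreover, $u'' = -\Lambda u$, $Wv = u$, and $h = -u^T \Gamma v$. Differentiate $Wv = u$ twice, and use \eqref{comm} to commute $W$ with $\Lambda$. This gives
\begin{align}
W v' &= u' + h u, \label{Wv} \\
W v'' &= -\Lambda u + h u' + (h' - u^T \Gamma v') \, u, \notag \\
W \Lambda v &= \Lambda u - h u' - \big( (u')^T \Gamma v \big) \, u. \notag
\end{align}
The sum of the last two lines is $W(v'' + \Lambda v) = 2h' u = 2h' W v$. The matrix $W$ is invertible: its zeroth column is $(1, 0, \dots, 0)^T$, and its complementary block is the matrix of \eqref{sysv}. Hence $v'' + \Lambda v = \sigma' v$ by \eqref{sih}. In particular, $v_0$ solves \eqref{eqv}.

By \eqref{sih} and \eqref{Wv},
\begin{equation} \label{Wq}
Wv = u, \qquad W v^{[1]} = u' + (h(0) - h) \, u.
\end{equation}
At $x = 0$, the rows $j \ge 1$ give $v_j(0) = 1$ and $v_j^{[1]}(0) = 0$. Note that $u_0(0) = \tilde M(\la)$, $u_0'(0) = 1$, and $D_{0j}(0) = -(\la - \mu_j)^{-1}$. So the zeroth row and \eqref{fin} give $v_0(0) = M(\la)$ and $v_0^{[1]}(0) = 1$. Thus $v_0 = \Phi$.

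\smallskip

\textit{Step 3. The functions $r_1$ and $r_2$.} Since $u_0'(\pi) = 0$, we have $D_{0j}(\pi) = u_0(\pi) u_j'(\pi) / (\la - \mu_j)$. The zeroth row of \eqref{Wq} at $x = \pi$ and \eqref{recr} yield
\begin{equation} \label{rfin}
\begin{aligned}
r_1(\la) &= \Pi(\la) \bigg( 1 - \sum_{j=1}^l \frac{a_j u_j'(\pi) v_j(\pi)}{\la - \mu_j} \bigg), \\
r_2(\la) &= \Pi(\la) \bigg( h(\pi) - h(0) + \sum_{j=1}^l \frac{a_j u_j'(\pi) v_j^{[1]}(\pi)}{\la - \mu_j} \bigg),
\end{aligned}
\end{equation}
where
$$
\Pi(\la) = P(\la) u_0(\pi) = \la^p \prod_{n=1}^N \frac{\la - \la_n}{\la - \tilde\la_n}.
$$
The functions $h$, $u_j$, and $v_j$, $j \ge 1$, do not depend on $\la$. So the entire functions $r_1$ and $r_2$ are rational, with $r_1(\la) \sim \la^p$ and $r_2(\la) = O(\la^p)$ at infinity. This means that $(r_1, r_2) \in R_p$.
\end{proof}

\begin{lem} \label{lem:exist}
For every $S \in \mathcal G_{\Omega,K}$, we have $(r_1, r_2) \in R_p$, and $S$ is the spectral data of $L(\sigma, r_1, r_2)$.
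\end{lem}

\begin{proof}
By \eqref{limF} and the Neumann series, $S^N \in \mathcal G_{\Omega,2K}$ for large $N$. The pairs $(r_1^N, r_2^N)$ built from $S^N$ lie in $R_p$ by Lemma~\ref{lem:finite}. By Lemma~\ref{lem:r}, they converge to $(r_1, r_2)$ uniformly on $J$. All norms on the polynomials of degree at most $p$ are equivalent, so the coefficients converge too. Hence $(r_1, r_2)$ coincides on $J$ with a pair from $R_p$, and by analyticity it does so everywhere.

From \eqref{recr} and the constancy of the Wronskian,
$$
\Delta = P \cdot (\Phi \vv^{[1]} - \Phi^{[1]} \vv)\big|_{x = \pi} = -P, \qquad r_1 \Phi^{[1]}(\pi,\la) + r_2 \Phi(\pi,\la) = 0.
$$
So $\Delta$ has the required zeros, $\Phi$ is the Weyl solution, and the Weyl function is $\Phi(0,\la) = M(\la)$.
\end{proof}

For relatively prime polynomials, uniqueness is proved in \cite[Theorem~2.3]{amp}. For completeness we include the standard argument (cf.\ also \cite{Ben01}), in a form that allows common zeros. It uses two classical facts about entire functions of order less than one. Such a function is a constant multiple of the genus-zero canonical product over its zeros (Hadamard). If it is bounded on a line, then it is constant (Phragm\'en--Lindel\"of and Liouville).

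\begin{lem} \label{lem:uniq}
For $S \in \mathcal B_\Omega$, Inverse Problem~\ref{ip} has at most one solution.
\end{lem}

\begin{proof}
Let $L(\sigma, r_1, r_2)$ be any problem with the spectral data $S$. In this proof, constants may depend on the problem. Put $\la = \rho^2$ and $\tau = |\operatorname{Im} \rho|$. For a solution $y$ of \eqref{eqv}, the vector $X = (y, y^{[1]}/\rho)^T$ satisfies
$$
X' = \begin{pmatrix} 0 & \rho \\ -\rho & 0 \end{pmatrix} X + \begin{pmatrix} \sigma & 0 \\ -\sigma^2/\rho & -\sigma \end{pmatrix} X.
$$
The Hermitian part of the first matrix has norm $\tau$. So Gronwall's inequality for $|X|^2$ gives
\begin{equation} \label{growth}
|X(x)| \le C e^{\tau |x - x_0|} |X(x_0)|, \qquad x, x_0 \in [0,\pi], \quad |\rho| \ge 1.
\end{equation}
Thus $|\vv(x,\la)| \le C e^{\tau x}$, and $\vv$, $s$, $\Delta$ have order at most $1/2$ in $\la$. By Hadamard's theorem, $\Delta = -\gamma P$ with a constant $\gamma \ne 0$. The Weyl solution is $\Phi = s + M\vv$. Its boundary condition at $\pi$ and the equality $\vv \Phi^{[1]} - \vv^{[1]} \Phi = 1$ give
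\begin{equation} \label{gamma}
r_1(\la) = \gamma P(\la) \Phi(\pi,\la), \qquad r_2(\la) = -\gamma P(\la) \Phi^{[1]}(\pi,\la).
\end{equation}

Let $\la \to \infty$ along the imaginary axis. There $|\la - \tilde\la_n| \ge \max\{|\la|, \tilde\la_n\}$, so $\sum_n |\la_n - \tilde\la_n| / |\la - \tilde\la_n| \to 0$ by dominated convergence. Hence $P / \tilde P \to 1$, and $|P(\la)| \ge |\rho|^{2p+1} e^{\tau\pi} / C$ for large imaginary $\la$. For such $\la$, relations \eqref{gamma} and \eqref{growth} with $x_0 = \pi$ imply
\begin{equation} \label{decay}
|\Phi(x,\la)| \le C |\rho|^{-1} e^{-\tau x}.
\end{equation}

Now take two problems with the data $S$. Let $U^{(1)}$, $U^{(2)}$ be the fundamental matrices of \eqref{sys} that equal $E$ at $x = 0$, and put $V = U^{(1)} (U^{(2)})^{-1}$. For fixed $x$, the entry
$$
V_{12} = s^{(1)} \vv^{(2)} - s^{(2)} \vv^{(1)} = \Phi^{(1)} \vv^{(2)} - \Phi^{(2)} \vv^{(1)}
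$$
is entire of order at most $1/2$. By \eqref{decay}, it tends to zero along the imaginary axis. Hence $V_{12} \equiv 0$.

We have $V' = Q^{(1)} V - V Q^{(2)}$, $V(0) = E$, and $\det V = 1$. The $(1,2)$ entry of this differential equation gives $V_{11} = V_{22}$, so $V_{11} = V_{22} = 1$ by continuity. The $(1,1)$ and $(2,1)$ entries then read
$$
V_{21} = \sigma^{(2)} - \sigma^{(1)}, \qquad V_{21}' = (\sigma^{(1)} + \sigma^{(2)}) (\sigma^{(2)} - \sigma^{(1)} - V_{21}) = 0 \qquad \text{a.e.}
$$
Since $V_{21}(0) = 0$, we get $\sigma^{(1)} = \sigma^{(2)}$, and so $\Phi^{(1)} = \Phi^{(2)}$. By \eqref{gamma}, the two pairs of polynomials differ by a constant factor. This factor is $1$ because $c_p^{(1)} = c_p^{(2)} = 1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:bound} and \ref{thm:stab}]
By Lemma~\ref{lem:factor}, it is enough to prove both theorems with $\mathcal G_{\Omega,K}$, $K \ge 1$, in place of $\mathcal B_{\Omega,K}$. By Lemmas~\ref{lem:exist} and \ref{lem:uniq}, the inverse problem has exactly one solution, namely \eqref{recsi}, \eqref{recr}. The coefficients of a polynomial $r$ of degree at most $p$ are bounded by $C(\Omega) \max_J |r|$. So Lemmas~\ref{lem:sigma} and \ref{lem:r} give the estimate of Theorem~\ref{thm:stab}. In this estimate take $S^{(2)} = \tilde S$. Then $Z \le \Omega$ and the second solution is $(0, \la^p, 0)$, which gives the bounds of Theorem~\ref{thm:bound}.
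\end{proof}

\section{Example} \label{sec:ex}

The formulas of Lemma~\ref{lem:finite} solve \cite[Example~6.1]{BC25} in closed form. Let $p = 1$, fix $\eta \in \mathbb C \setminus \mathbb Z$, and replace the second pair $(0,0)$ of $\tilde S$ by $(\eta^2, \al)$. Then \eqref{fin} holds with the single pair $(\mu_1, a_1) = (\eta^2, \al)$, and $E + F_x$ is invertible exactly when
$$
w(x) := 1 + \al \int_0^x \cos^2 \eta t \, dt \ne 0.
$$
For small $|\al|$ this holds on all of $[0,\pi]$. We have $v_1 = w^{-1} \cos\eta x$ and $h = -w'/w$, so \eqref{sih} and \eqref{rfin} give
\begin{gather*}
\sigma(x) = \al - \frac{2w'(x)}{w(x)}, \qquad r_1(\la) = \la - \eta^2 + \frac{\al \eta \sin 2\eta\pi}{2w(\pi)}, \\
r_2(\la) = \Big( \al - \frac{w'(\pi)}{w(\pi)} \Big) r_1(\la) + \frac{\al \eta^2 \sin^2 \eta\pi}{w(\pi)}.
\end{gather*}
For $\al \ne 0$, the polynomials are relatively prime. For $\al = 0$, the triple is $(0, \la - \eta^2, 0)$, and cancelling the common factor leaves the Neumann problem. The two triples differ by $O(|\al|)$, in agreement with Theorem~\ref{thm:stab}, although the reduced boundary conditions have different degrees.

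\end{document}
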